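\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfF}{\mathsf F}

\begin{document}
\title{Enriques surfaces with the maximal number of real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of real forms of a complex Enriques surface, which is known to be finite. Our main result shows that this number is at most $67457$, and that the bound is attained. We also characterize the surfaces which attain it. To prove this, we sort the real structures by their action on the period lattice, and we count each group through involutions of the Enriques lattice modulo $2$. For surfaces with many smooth rational curves, the count is controlled by the Reed--Muller code of length $16$.
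\end{abstract}

\maketitle

\section{Introduction}

A \emph{real form} of a complex projective variety $Y$ is a real variety whose complexification is isomorphic to $Y$. Isomorphism classes of real forms correspond to \emph{real structures} on $Y$, i.e.\ antiholomorphic involutions, up to conjugation by $\Aut(Y)$. We denote their number by $\rf(Y)$.

This number can be infinite, as shown by Lesieutre \cite{Les18} in dimension six and by Dinh and Oguiso \cite{DO19} for surfaces. For an Enriques surface it is finite, by work of Degtyarev, Itenberg, and Kharlamov \cite[Appendix~D]{DIK00}, who also classified real Enriques surfaces up to deformation. On the other hand, blowing up one point of an Enriques surface can make it infinite \cite{DGLOWY}. These results leave open whether $\rf(Y)$ is bounded as $Y$ varies among all Enriques surfaces and, if so, what its maximum is. We know of no earlier bound independent of $Y$. Boundedness does not follow formally from finiteness: for instance, the number of conjugacy classes of Enriques involutions of a K3 surface is finite but unbounded \cite{Oha07}.

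The closest counting results concern holomorphic objects. Barth and Peters \cite{BP83} showed that a very general Enriques surface has $527$ elliptic fibrations and $67456$ double plane representations up to automorphisms, and counts of this kind on special surfaces are studied in \cite{BG}. Real forms behave differently. A very general Enriques surface has none, while a special one can lie on many real loci of the period domain, each of which contributes to $\rf(Y)$.

\subsection{Main results}
We determine the maximum.

\begin{theorem}[Theorem~\ref{thm:main} and Example~\ref{ex:max}]\label{thm:intro}
Every complex Enriques surface $Y$ satisfies
\[
\rf(Y)\leq 67457,
\]
and there are Enriques surfaces for which equality holds.
\end{theorem}

To describe the equality case, let $N$ be the anti-invariant part of the second cohomology of the K3 cover of $Y$. We call $Y$ \emph{asymmetric} if the only Hodge isometries of $N$ are $\pm1$. A surface containing a smooth rational curve is never asymmetric.

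\begin{theorem}[Theorem~\ref{thm:main}]
An Enriques surface has $67457$ real forms if and only if it is asymmetric and has a real form of Picard number $10$. In this case, the other $67456$ real forms have Picard number $2$.
\end{theorem}

\subsection{Counting real structures}
By the Torelli theorem, a real structure is described by an involution $w$ of $\Num(Y)$ and an involution $h$ of $N$ which agree on $V=\Num(Y)/2\Num(Y)$. In Section~\ref{sec:mod2} we bound the number of choices of $w$ for a fixed $h$. It is $67457$ if $h$ is trivial on $V$, and it is much smaller otherwise.

The main difficulty is the sum over $h$. In Section~\ref{sec:period} we show that, up to conjugation, $h$ is a vertex of one of two cubes, whose edges are multiplications by commuting reflections. A cube may have hundreds of vertices, but most of them give no new real forms. In Section~\ref{sec:count} we bound the contribution of the others by means of a Reed--Muller code. No computer calculation is needed.

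\section{Enriques surfaces, periods, and real structures}

\subsection{Enriques surfaces and lattices}
Root lattices are negative definite, a \emph{root} is a vector of square $-2$, and $s_r$ is the reflection in a root $r$. Among isometries, we count the identity as an involution.

Let $Y$ be an Enriques surface and put $E=\Num(Y)\cong U\oplus E_8$. The group $W$ of isometries of $E$ preserving the positive cone is the Coxeter group with simple roots $e_1,\dots,e_{10}$, where $e_2,\dots,e_{10}$ form a chain and $e_1$ is joined to $e_4$. The space $V=E/2E$ has the quadratic form $q(x)=x^2/2 \bmod 2$, with bilinear form $b$. A vector is \emph{singular} if $q$ vanishes on it, and there are $527$ nonzero singular vectors. A bar denotes reduction to $V$. The reduction map $W\to O(V)$ is surjective, and we write $W(2)$ for its kernel. We have
\[
|O(V)|=2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31 .
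\]
Also $W(E_8)\to O(E_8/2E_8)$ is surjective, with kernel $\{\pm1\}$, and the nonsingular vectors of $E_8/2E_8$ correspond bijectively to the pairs of opposite roots. See \cite{BP83} for these facts.

Let $\pi\colon X\to Y$ be the K3 cover, with covering involution $\iota$. The invariant and anti-invariant sublattices of $H^2(X,\bZ)$ are $\pi^*E\cong E(2)$ and $N\cong U\oplus E(2)$. Their gluing identifies $N^*/N$ with $V$. The real and imaginary parts of a holomorphic $2$-form span a positive plane $\Pi\subseteq N_\bR$. The planes arising from Enriques surfaces are exactly those orthogonal to no root of $N$ \cite{Nam85}.

Following Allcock \cite{All00}, we replace $N$ by a unimodular lattice. The lattice $N^*(2)\cong U(2)\oplus E$ is the even part of its unique odd unimodular overlattice
\[
I=\langle1\rangle\oplus\langle-1\rangle\oplus E,
\]
so $O(N)=O(I)$. Inside $I$ we have $N(2)=2I+\bZ\chi$, where $\chi$ is a characteristic vector. Hence $V$ is the subquotient $\chi^\perp/\chi$ of $I/2I$. Using the form of $I$, define the finite root system
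\[
\Phi=\{\alpha\in I\cap\Pi^\perp : \alpha^2=-2\}.
\]

\begin{lemma}\label{lem:distinct}
The lattice $I\cap\Pi^\perp$ has no vector of square $-1$. If $\alpha,\beta\in\Phi$ have the same class in $V$, then $\alpha=\pm\beta$.
\end{lemma}

\begin{proof}
Squares in $N(2)$ are divisible by $4$, and $N(2)\cap\Pi^\perp$ has no vector of square $-4$. Since $2I\subseteq N(2)$, the first claim follows. For the second, both $\alpha\pm\beta$ lie in $N(2)\cap\Pi^\perp$. One of them has square at least $-4$, so it vanishes.
\end{proof}

\subsection{Real structures and the Torelli theorem}
Let $\cH\subseteq O(I)$ be the stabilizer of $\Pi$, which is a finite group. Write $\cH=\cH^+\sqcup\cH^-$ according to whether the orientation of $\Pi$ is preserved or reversed. Thus $\cH^+$ is the group of Hodge isometries of $N$, and it contains $W(\Phi)$. Put
\[
\Gamma=\{(w,h)\in W\times\cH : \bar w=\bar h\}\subseteq O(H^2(X,\bZ)).
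\]
Let $\KAut(Y)$ be the group of holomorphic and antiholomorphic automorphisms of $Y$. The holomorphic part of the next statement is due to Nikulin \cite{Nik84} and Namikawa \cite{Nam85}. We give the proof in the form we need.

\begin{proposition}\label{prop:torelli}
There is a surjective homomorphism $p\colon\Gamma\to\KAut(Y)$ with the following properties.
\begin{enumerate}
\item Its kernel is generated by $(1,-1)$ and the elements $(s_r,s_\alpha)$, where $r\in E$ is a root, $\alpha\in\Phi$, and $\bar r=\bar\alpha$.
\item The map $p(w,h)$ is holomorphic if and only if $h\in\cH^+$.
\item Every real structure equals $p(w,h)$ for some involutions $w\in W$ and $h\in\cH^-$, where $w$ is its Galois action on $\Num(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=\delta_++\delta_-$ be an algebraic root on $X$, split into its invariant and anti-invariant parts. Both are nonzero, and both have integral square. If $\delta^\perp$ meets the positive cone of $\pi^*E$, then $\delta_+^2=\delta_-^2=-1$. Hence such roots correspond exactly to the pairs $(r,\alpha)$ in (1), and $(s_r,s_\alpha)=s_\delta s_{\iota\delta}$.

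The walls $r^\perp$ cut the positive cone of $E$ into chambers, one of which is the ample cone. The elements $(s_r,s_\alpha)$ generate a normal subgroup $\mathcal N\subseteq\Gamma$ which acts transitively on the chambers. It acts freely, since it lies in the Weyl group of $X$. Therefore $\Gamma=\mathcal N\rtimes\Gamma_0$, where $\Gamma_0$ is the stabilizer of the ample cone.

The Torelli theorem \cite[Chapter~VIII]{BHPV} states that a Hodge isometry between K3 surfaces taking an ample class to an ample class comes from a unique isomorphism. Apply it to $X$ and to its complex conjugate. S̀ending $f$ to $f_*$ if $f$ is holomorphic, and to $-f_*$ otherwise, then identifies the centralizer of $\iota$ in $\KAut(X)$ with $\Gamma_0$. Thus $\KAut(Y)=\Gamma_0/\langle(1,-1)\rangle$, which gives $p$, (1), and (2).

A real structure lifts to $(w,h)\in\Gamma_0$ with $w^2=1$ and $h^2=\pm1$. As $h|_\Pi$ is a reflection, $h^2=1$.
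\end{proof}

\begin{definition}
For an involution $c\in O(V)$, let $\sfC(c)$ be the set of $W(2)$-conjugacy classes of involutions $w\in W$ with $\bar w=c$. For an involution $h\in\cH^-$, let $\sfF(h)$ be the set of real forms given by $p(w,h)$, where $w$ ranges over the involutions with $\bar w=\bar h$.
\end{definition}

The sets $\sfF(h)$ cover all the real forms of $Y$. Since $W\to O(V)$ is surjective,
\[
\sfF(h)=\sfF(-h)=\sfF(ghg^{-1})\qquad\text{for }g\in\cH^+ .
\]
Moreover, if $Z\subseteq\cH^+$ is a subgroup commuting with $h$ up to sign, then
\begin{equation}\label{eq:orbits}
|\sfF(h)|\leq|\sfC(\bar h)/\overline Z| .
\end{equation}

\section{Involutions of the Enriques lattice modulo 2}\label{sec:mod2}

\subsection{Involutions of $V$}
For an involution $c\in O(V)$, put $J(c)=(1+c)V$ and $a(c)=\dim J(c)$. The fixed space of $c$ is $J(c)^\perp$, and it contains $J(c)$. We call $a(c)$ the \emph{rank} of $c$. We say that $c$ is \emph{alternating} if $J(c)$ is nonzero and totally singular.

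For a nonsingular vector $v$, let $t_v(x)=x+b(x,v)v$. If $S$ is a set of pairwise orthogonal nonsingular vectors, let $t_S=\prod_{v\in S}t_v$. The next two lemmas are standard.

\begin{lemma}\label{lem:wall}
Let $c\in O(V)$ be an involution.
\begin{enumerate}
\item The space $J(c)$ is totally singular if and only if $b(x,cx)=0$ for all $x$.
\item If $c$ is not alternating, then $c=t_S$ for a basis $S$ of $J(c)$.
\item Let $v$ be a nonsingular vector fixed by $c$. If $v\in J(c)$, then $a(ct_v)=a(c)-1$. Otherwise, $v\in J(ct_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $q(x+cx)=b(x,cx)$. The Wall form $\omega(u,y+cy)=b(u,y)$ on $J(c)$ is symmetric and nondegenerate, and $\omega(u,u)=q(u)$. If $c$ is not alternating, then $\omega$ has an orthonormal basis $S$. Hence $y+cy=\sum_{v\in S}b(v,y)v$, which is (2).

If $v\in J(c)$ and $u=y+cy$, then $y+ct_vy=u+\omega(u,v)v$. So $J(ct_v)$ is the $\omega$-orthogonal complement of $v$. If $v\notin J(c)$, choose $y\in J(c)^\perp$ with $b(y,v)=1$. Then $y+ct_vy=v$.
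\end{proof}

Let $\Lambda\subseteq V$ be a $5$-dimensional subspace on which $b$ vanishes and $q$ does not. Its $16$ nonsingular vectors form an affine space $A$ over $\mathbb F_2$. We regard the subsets of $A$ as a group under symmetric difference.

\begin{lemma}\label{lem:RM}
The kernel $\mathcal R$ of the homomorphism $S\mapsto t_S$ consists of $\emptyset$, $A$, and the $30$ affine hyperplanes of $A$. In particular, its nonempty elements have size at least $8$.

Let $P\subseteq A$ with $|P|\leq10$, fix a coset of $\mathcal R$, and let $n_j$ be the number of its elements $S$ with $|S\smallsetminus P|=j$. Then
\begin{equation}\label{eq:parseval}
9n_0+4n_1+n_2\leq24 .
\end{equation}
\end{lemma}

\begin{proof}
We have $t_S=1$ if and only if $\sum_{v\in S}b(x,v)b(y,v)=0$ for all $x,y$. This says that $S$ is orthogonal to all functions of degree at most $2$ on $A$. By the duality of Reed--Muller codes \cite[Chapter~13]{MS77}, this happens exactly when the indicator function of $S$ is affine.

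Put $m=16-|P|\geq6$. Two distinct points of $A$ are separated by half of the affine functions. Therefore, summing over the coset,
\[
\sum_S\bigl(m-2|S\smallsetminus P|\bigr)^2=\sum_S\Bigl(\sum_{v\notin P}(-1)^{1_S(v)}\Bigr)^2=32m .
\]
Replacing $S$ by its complement changes the sign of the inner sum. Hence
\[
m^2n_0+(m-2)^2n_1+(m-4)^2n_2\leq16m .
\]
After division by $m$, the three coefficients increase with $m\geq6$. Their values at $m=6$ give \eqref{eq:parseval}.
\end{proof}

\subsection{Normal forms}
A \emph{hyperbolic pair} is an unordered pair of singular vectors $x,y\in V$ with $b(x,y)=1$. There are $527\cdot256/2=67456$ of them. Each sublattice $U\subseteq E$ determines one, by reducing its isotropic generators $e,f$. The stabilizer of $U$ in $W$ is $\langle s_{e-f}\rangle\times W(E_8)$. It meets $W(2)$ in $\{1,\beta_U\}$, where $\beta_U=1_U\oplus-1_{E_8}$.

\begin{lemma}\label{lem:planes}
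The following hold:
\begin{enumerate}
\item If $M=U\oplus M_0$ is a primitive sublattice of $E$, then each hyperbolic pair in $\overline M=M/2M$ comes from a copy of $U$ in $M$.
\item Let $w_1,w_2\in W$ have the same reduction, and suppose that they preserve copies $U_1,U_2$ of $U$ with the same hyperbolic pair. Then $w_2$ is $W(2)$-conjugate to $w_1$ or to $w_1\beta_{U_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\{x,y\}$ be the pair. If $x\in\overline{M_0}$, choose $z\in M_0$ with $b(x,\bar z)=1$. The Eichler transformation of $M$ defined by $e$ and $z$ takes $x$ to $x+\bar e$. So, after possibly exchanging $e$ and $f$, we can assume that $x$ has $\bar e$-coordinate $1$. Then $x$ lifts to an isotropic vector $e'=e+u-\frac12u^2f$ with $u\in M_0$. As $e'\cdot f=1$, we can lift $y$ to $f'\in M$ with $e'\cdot f'=1$. Since $4$ divides $f'^2$, the isotropic vector $f'-\frac12f'^2e'$ also lifts $y$.

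(2) The group $W$ is transitive on the copies of $U$. The stabilizer of one copy surjects onto the stabilizer in $O(V)$ of its hyperbolic pair. Hence we can conjugate by $W(2)$ to get $U_1=U_2$, and then $w_1^{-1}w_2\in\{1,\beta_{U_1}\}$.
\end{proof}

\begin{lemma}\label{lem:kinds}
Let $w\in W$ be an involution with fixed lattice $M$. Then $w$ is of one of the following kinds.
\begin{itemize}
\item[(I)] $M=U\oplus M_0$, where $M_0$ is $E_8$, $E_7$, $D_6$, $D_4\oplus A_1$, $D_4$, or $A_1^j$ with $0\leq j\leq4$.
\item[(II)] $w$ exchanges the generators $e,f$ of a copy of $U$, and its fixed lattice in $U^\perp$ is $A_1^j$ with $0\leq j\leq4$.
\item[(III)] $w$ is conjugate to the longest element of the parabolic subgroup of type $D_8$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{Ric82}, an involution in a Coxeter group is conjugate to the longest element of a finite standard parabolic subgroup, acting as $-1$ on the span of its roots. Here the components of its diagram have type $A_1$, $D_{2n}$, $E_7$, or $E_8$.

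If $e_9$ occurs in this diagram, then either we are in case (III), or $e_9$ is an isolated vertex. In the latter case, an element of $\langle s_{e_9},s_{e_{10}}\rangle$ moves it to $e_{10}$ and fixes the other vertices. So outside case (III) we can assume that $e_9$ does not occur. Then $w$ preserves $E_8=\langle e_1,\dots,e_8\rangle$ and $U=E_8^\perp$.

Applying \cite{Ric82} to $-w|_{E_8}$ shows that the fixed lattice $M_0\subseteq E_8$ is in the list in (I). If $w|_U=1$, we are done. Otherwise, $w$ exchanges $e$ and $f$. Either we are in case (II), or $M_0$ contains roots $r,r'$ with $r\cdot r'=-1$. In the latter case $e+f+r$ and $e+f+r'$ span a copy of $U$ in $M$, and we are in case (I).
\end{proof}

Since $E$ is unimodular, $(1+w)E=2M^*$. Hence $J(\bar w)$ is the radical of $\overline M$, and $M^*/M\cong(\bZ/2)^{a(\bar w)}$. In kind (I), the rank is $0,1,2,3,2,j$, in the order of the list. In kind (II) it is $j+1$, and in kind (III) it is $2$. The reduction is alternating exactly in kind (I) with $M_0=D_4$ and in kind (III).

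\begin{lemma}\label{lem:liftroot}
Let $w\in W$ be an involution. Each nonsingular $v\in J(\bar w)$ is the class of a root $r$ with $wr=\pm r$, with at most one exception, which can only occur if $a(\bar w)=5$.
\end{lemma}

\begin{proof}
We can assume that $w$ is of kind (I) or (II), so that it preserves a decomposition $U\oplus E_8$. If $v\in E_8/2E_8$, then $w$ preserves the unique pair $\pm r$ of roots of $E_8$ with class $v$. This covers kind (I).

In kind (II), let $r_1,\dots,r_j$ be the orthogonal roots spanning $A_1^j$. The remaining nonsingular vectors of $J(\bar w)$ are the classes of $e+f+\sum_{i\in T}r_i$ with $|T|$ even. If $|T|=0$, take $r=e-f$. If $|T|=2$, this sum is itself a fixed root. Only the case $|T|=j=4$ is left.
\end{proof}

\subsection{Upper bounds for the number of lifts}

\begin{proposition}\label{prop:lifts}
The $O(V)$-set $\sfC(1)$ consists of one fixed point and the set of hyperbolic pairs, so $|\sfC(1)|=67457$. If $c$ is alternating, then $|\sfC(c)|\leq248$. For the other involutions, we have the following bounds:
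\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
a(c)&1&2&3&4&5\\ \hline
|\sfC(c)|\leq&5577&473&157&138&272
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
Put $J=J(c)$. We count the classes of each kind.

\emph{Kind (I).} By Lemma~\ref{lem:planes}, the subspace $\overline M$ determines the class of $w$, up to replacing $w$ by $w\beta_U$. This replacement changes $\overline{M_0}$ to its orthogonal complement in $E_8/2E_8$, so it changes $\overline M$ unless $M_0=A_1^4$. Thus $\overline M$ determines one class, or at most two if $a(c)=4$. The quotient $\overline M/J$ is a nondegenerate subspace of $J^\perp/J$, and the possibilities are these.
\begin{itemize}
\item For $M_0=E_8,E_7,D_6,D_4\oplus A_1,A_1^4$, it is the whole space.
\item For $M_0=0$, it is spanned by a hyperbolic pair. All pairs occur, through the involutions $\beta_U$.
\item For $M_0=A_1,A_1^2,A_1^3$, it is a nondegenerate plane in a symplectic space of dimension $8,6,4$. There are respectively $5440$, $336$, and $20$ such planes.
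\item For $M_0=D_4$, it is the orthogonal complement of an anisotropic plane in a split quadratic space of dimension $6$. There are $28\cdot12/6=56$ such planes.
\end{itemize}

\emph{Kind (II).} Here $w$ determines a hyperbolic pair $\{x,cx\}$. By Lemma~\ref{lem:planes}, this pair determines the class of $w$, up to replacing $w$ by $w\beta_U$. The fixed lattices of these two involutions have ranks $1+j$ and $9-j$, so both are of kind (II) only if $j=4$. The function $x\mapsto b(x,cx)$ is linear, and a nonzero linear function on $V$ takes the value $1$ on $256$ or $272$ singular vectors. So there are at most $136$ classes if $a(c)\leq4$, and at most $272$ if $a(c)=5$.

\emph{Kind (III).} An element of finite order in $W(2)$ is an involution, hence is $1$ or some $\beta_U$. As $D_9$ does not contain $E_8$, the parabolic subgroup $W(D_9)$ embeds in $O(V)$. In it, the longest element of $W(D_8)$ has a centralizer of order $2^8\cdot8!$. So there are at most $|O(V)|/(2^8\cdot8!)=4553280$ classes of this kind in total. By Witt's theorem, they are equally distributed among the $527\cdot270/6=23715$ totally singular planes $J$. This leaves at most $192$ classes for each $c$.

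Adding up, we get $56+192=248$ in the alternating case. In ranks $1$ to $4$ we get $1+5440+136$, $1+336+136$, $1+20+136$, and $2+136$.
\end{proof}

\begin{lemma}\label{lem:orbits}
The following hold:
\begin{enumerate}
\item A nontrivial subgroup of $O(V)$ has at most $42500$ orbits on $\sfC(1)$.
\item If $v_1,\dots,v_6$ are distinct, pairwise orthogonal, nonsingular vectors, then $\langle t_{v_1},\dots,t_{v_6}\rangle$ has at most $6923$ orbits on $\sfC(1)$.
\item If $u,v$ are distinct orthogonal nonsingular vectors, then $\langle t_u\rangle$ has at most $3561$ orbits on $\sfC(t_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A hyperplane $v^\perp$ contains $4\cdot135\cdot64/2=17280$ hyperbolic pairs if $v$ is singular, and $255\cdot128/2=16320$ otherwise. An isometry exchanges the two members of at most $263$ pairs. So a nontrivial isometry fixes at most $1+17280+263=17544$ points of $\sfC(1)$. The number of orbits is therefore at most $(67457+17544)/2$.

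(2) Let $J_0$ be a plane on which $b$ vanishes. Then $J_0^\perp$ contains $16\cdot35\cdot16/2=4480$ hyperbolic pairs if $J_0$ is totally singular, and $4\cdot63\cdot32/2=4032$ otherwise. So an involution of rank at least $2$ fixes at most $1+4480+263=4744$ points. By Lemma~\ref{lem:RM}, our group has order $64$ and has exactly six elements of rank $1$. Burnside's lemma bounds the number of orbits by
\[
(67457+6\cdot17544+57\cdot4744)/64<6924 .
\]

(3) By the proof of Proposition~\ref{prop:lifts}, the classes with fixed lattice $U\oplus A_1$ inject equivariantly into the $5440$ nondegenerate planes of $v^\perp/v$, and there are at most $137$ other classes. A plane is preserved by $t_u$ if and only if it is orthogonal to $u$ or contains $u$. There are $126\cdot64/6=1344$ planes of the first sort and $64$ of the second. So there are at most $137+(5440+1408)/2=3561$ orbits.
\end{proof}

\section{Symmetries of the period}\label{sec:period}

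In this section we describe the involutions in $\cH$. Let $\kappa\leq10$ be the maximal number of pairwise orthogonal roots in $\Phi$.

\subsection{Hodge isometries}

\begin{lemma}\label{lem:hasroot}
Let $g\in\cH$ be a nontrivial involution which is the identity on $\Pi$. Then $g\alpha=-\alpha$ for some $\alpha\in\Phi$. Consequently, $g$ is a product of reflections in pairwise orthogonal roots of $\Phi$.
\end{lemma}

\begin{proof}
The lattice $R=\ker(g+1)\subseteq I$ is negative definite, of rank $1\leq s\leq10$. As $I$ is unimodular, $R^*/R\cong(\bZ/2)^\ell$ with $\ell\leq\min\{s,12-s\}$. By Lemma~\ref{lem:distinct}, it is enough to show that the minimum $\mu$ of $R(-1)$ is less than $3$.

If $\ell=s$, then $R(-1/2)$ is positive definite and unimodular of rank at most $6$. So it is $\bZ^s$, and $\mu=2$. Otherwise, $\ell\leq\min\{s-1,12-s\}$, and we use $\mu^s\leq\gamma_s^s2^\ell$, where $\gamma_s$ is the Hermite constant. For $s=1,\dots,8$, the values of $\gamma_s^s$ are $1,\frac43,2,4,8,\frac{64}3,64,256$ \cite{Mar03}. In each case $\gamma_s^s2^\ell<3^s$. Mordell's inequality $\gamma_s\leq\gamma_{s-1}^{(s-1)/(s-2)}$ gives $\mu\leq2^{8/7+1/3}<3$ for $s=9$, and $\mu\leq2^{9/7+1/5}<3$ for $s=10$.

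The last claim follows by induction on $s$, applied to $gs_\alpha$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\kappa\leq7$, then the kernel of $\cH^+\to O(V)$ is $\{\pm1\}$.
\end{lemma}

\begin{proof}
Otherwise, the kernel contains an element $g$ of prime order modulo $\pm1$. If this prime is odd, we can change the sign so that $g$ has odd order. Since $g$ is trivial on $\chi^\perp/\chi$, it is unipotent on $I/2I$, hence trivial there. This forces $g=1$.

If $g^2=-1$, then $I$ is a free $\bZ[i]$-module, so $g-1$ has rank $6$ on $I/2I$. Thus it has rank at least $4$ on $V$, which is a contradiction. If $g^2=1$, then by Lemma~\ref{lem:hasroot} one of $\pm g$ is a product of between $1$ and $7$ reflections in orthogonal roots. By Lemmas~\ref{lem:distinct} and~\ref{lem:RM}, we again have $\bar g\neq1$.
\end{proof}

\subsection{Cubes of involutions}

\begin{definition}
A \emph{cube} of dimension $k$ is given by an involution $h_0\in\cH^-$ and pairwise orthogonal roots $\alpha_1,\dots,\alpha_k\in\Phi$ with $h_0\alpha_i=-\alpha_i$. We identify these roots with their classes, which form a set $P\subseteq V$ of size $k$ by Lemma~\ref{lem:distinct}. The \emph{vertices} of the cube are the involutions
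\[
h_T=h_0\prod_{\alpha\in T}s_\alpha,\qquad T\subseteq P .
\]
\end{definition}

The next argument adapts the classical use of Cayley transforms in the classification of real Cartan subalgebras \cite{Sug59}.

\begin{proposition}\label{prop:cubes}
There are at most two cubes such that every involution in $\cH^-$ is $\cH^+$-conjugate to a vertex of one of them.
\end{proposition}

\begin{proof}
Let $\cH_0\subseteq\cH$ be the stabilizer of a system of positive roots of $\Phi$. By Lemma~\ref{lem:hasroot}, the kernel $K$ of $\cH_0\to O(\Pi)$ has odd order. The reflections in a finite subgroup of $O(\Pi)$ form at most two classes under conjugation by its rotations. By Sylow's theorem, two involutions of $\cH_0$ inducing the same reflection are $K$-conjugate. So the involutions in $\cH_0\cap\cH^-$ lie in at most two $\cH^+$-conjugacy classes.

For a representative $\theta$ of each class, put $h_0=-\theta$ and $\Psi=\{\alpha\in\Phi:h_0\alpha=-\alpha\}$. Choose a maximal set $P$ of pairwise orthogonal roots of $\Psi$. This defines the cubes.

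Any orthogonal subset of $\Psi$ can be moved into $P$ by $W(\Psi)$. Indeed, $P$ meets every irreducible component of $\Psi$, and $W(\Psi)$ is transitive on the roots of each component. So we can move one root into $P$, and then argue by induction in its orthogonal complement.

Now let $h\in\cH^-$ be an involution. As long as the current involution fixes a root of $\Phi$, multiply it by the reflection in that root. We end with an involution $h'$ which fixes no root, and $h$ is the product of $h'$ with reflections in orthogonal roots negated by $h'$. No root is orthogonal to the fixed space of $-h'$. So a general vector of this space defines a positive system preserved by $-h'$. After conjugating by $\cH^+$, we can therefore assume that $h'$ is one of the chosen involutions $h_0$. Since $W(\Psi)$ commutes with $h_0$, a further conjugation takes $h$ to a vertex.
\end{proof}

\section{The number of real forms}\label{sec:count}

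\subsection{Reduced vertices}

\begin{definition}
A vertex $h$ of a cube is \emph{reduced} if $P\cap J(\bar h)=\emptyset$. It is \emph{relevant} if it is reduced, or if $k=1$ and $a(\bar h)=5$. By the rank of a vertex $h$ we mean $a(\bar h)$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Every real form of $Y$ belongs to $\sfF(h)$ for a relevant vertex $h$ of one of the cubes in Proposition~\ref{prop:cubes}.
\end{lemma}

\begin{proof}
Represent the real form by $p(w,h)$, where $h$ is a vertex of the smallest possible rank. Suppose that $h$ is not relevant. If $a(\bar h)\leq4$, then $J(\bar h)$ contains an element of $P$. If $a(\bar h)=5$, then $k\geq2$ and $P\subseteq J(\bar h)^\perp=J(\bar h)$.

In both cases, Lemma~\ref{lem:liftroot} gives an index $i$ and a root $r\in E$ with $\bar r=\bar\alpha_i\in J(\bar h)$ and $wr=\pm r$. Then $(ws_r,hs_{\alpha_i})$ is a pair of involutions, and it has the same image under $p$ by Proposition~\ref{prop:torelli}~(1). By Lemma~\ref{lem:wall}~(3), the vertex $hs_{\alpha_i}$ has smaller rank, which is a contradiction.
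\end{proof}

For a cube with $k\geq1$, the form $b$ vanishes on the span of $J(\bar h_0)$ and $P$. We extend this span to a subspace $\Lambda$ as in Lemma~\ref{lem:RM}. Then $\Lambda$ contains $J(\bar h_T)$ for all $T$.

\begin{lemma}\label{lem:small}
A cube of dimension $k\leq5$ has at most one relevant vertex of rank at most $1$. Its other relevant vertices give at most $7568$ real forms.
\end{lemma}

\begin{proof}
Suppose that $h_T$ and $h_{T'}$ are relevant of rank at most $1$. Then they are reduced, so $\bar h_T=t_S$ and $\bar h_{T'}=t_{S'}$, where $S,S'\subseteq A\smallsetminus P$ have at most one element each. The symmetric difference of $S\cup T$ and $S'\cup T'$ lies in $\mathcal R$ and has size at most $7$. So it is empty, and $T=T'$.

By Lemma~\ref{lem:wall}~(3), two adjacent vertices cannot both be reduced. Hence there are at most $16$ relevant vertices. By Proposition~\ref{prop:lifts}, those of rank at least $2$ give at most $16\cdot473=7568$ real forms.
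\end{proof}

\begin{lemma}\label{lem:large}
If $\kappa\geq6$, then the relevant vertices of any cube give at most $33384$ real forms.
\end{lemma}

\begin{proof}
If $\bar h=1$, then $h$ sends each root of $\Phi$ to itself or to its opposite, by Lemma~\ref{lem:distinct}. So $h$ commutes with $W(\Phi)$, and $|\sfF(h)|\leq6923$ by \eqref{eq:orbits} and Lemma~\ref{lem:orbits}~(2). For $k\leq5$, Lemma~\ref{lem:small} and \eqref{eq:table} now give at most $6923+7568$ real forms.

Assume from now on that $k\geq6$. The relevant vertices are then reduced, and they have rank at most $4$.

First, consider the vertices with alternating reduction. We have
\[
b(x,\bar h_Tx)=b(x,\bar h_0x)+b\Bigl(x,\sum_{v\in T}v\Bigr).
\]
By Lemma~\ref{lem:wall}~(1), the vector $\sum_{v\in T}v$ is the same for all these vertices. So there are at most $2^{k-d}$ of them, where $d\leq5$ is the dimension of the span of $P$. Since $k\leq\min\{10,2^{d-1}\}$, we have $k-d\leq5$. These vertices give at most $32\cdot248=7936$ real forms.

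Next, let $h_T$ be a reduced vertex whose reduction is not alternating. By Lemma~\ref{lem:wall}~(2), we can choose $S\subseteq A\smallsetminus P$ with $\bar h_T=t_S$ and $|S|=a(\bar h_T)$. Then $t_{S\cup T}=\bar h_0$. Therefore $T\mapsto S\cup T$ embeds these vertices in a single coset of $\mathcal R$. In particular, there are at most $32$ of them, and the numbers $n_j$ of those of rank $j$ satisfy \eqref{eq:parseval}.

A vertex of this sort commutes with $s_{\alpha_1}$, and $\bar\alpha_1\notin J(\bar h_T)$. By \eqref{eq:orbits}, Lemma~\ref{lem:orbits}, and \eqref{eq:table}, it gives at most $6923$, $3561$, $473$, or $157$ real forms, according to whether its rank is $0$, $1$, $2$, or at least $3$. The total for these vertices is at most
\begin{align*}
32\cdot157+6766n_0+3404n_1+316n_2&\leq5024+851(9n_0+4n_1+n_2)\\
&\leq5024+851\cdot24=25448 .
\end{align*}
Finally, $7936+25448=33384$.
\end{proof}

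\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $Y$ be a complex Enriques surface.
\begin{enumerate}
\item If $Y$ is asymmetric and has a real form of Picard number $10$, then $\rf(Y)=67457$, and all its other real forms have Picard number $2$.
\item If $Y$ is asymmetric and has no real form of Picard number $10$, then $\rf(Y)\leq5577$.
\item If $Y$ is not asymmetric, then $\rf(Y)\leq66768$.
\end{enumerate}
\end{theorem}

\begin{proof}
We can assume that $Y$ has a real form. Suppose first that $Y$ is asymmetric. Then $\Phi=\emptyset$ and $\cH=\{\pm1,\pm h\}$ for an involution $h\in\cH^-$. By Proposition~\ref{prop:torelli}, we have $\Aut(Y)=W(2)$, and the real forms correspond bijectively to $\sfC(\bar h)$. The Picard number of the form given by $w$ is the rank of the fixed lattice of $w$. So Picard number $10$ occurs if and only if $\bar h=1$. In that case, the other forms are given by the involutions $\beta_U$. Parts (1) and (2) now follow from Proposition~\ref{prop:lifts}.

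Suppose next that $Y$ is not asymmetric. If $\kappa\geq6$, then Lemmas~\ref{lem:reduce} and~\ref{lem:large} give
\[
\rf(Y)\leq2\cdot33384=66768 .
\]

Let $\kappa\leq5$. By Lemma~\ref{lem:kernel}, up to sign there is at most one $h\in\cH^-$ with $\bar h=1$. If it exists, then $\cH^+$ commutes with it up to sign, and $\cH^+$ has nontrivial image in $O(V)$. So the vertices of rank $0$ give at most $42500$ real forms altogether, by \eqref{eq:orbits} and Lemma~\ref{lem:orbits}~(1). Lemma~\ref{lem:small} applies to both cubes. Together with Lemma~\ref{lem:reduce} and \eqref{eq:table}, it gives
\[
\rf(Y)\leq42500+5577+2\cdot7568=63213 .\qedhere
\]
\end{proof}

\subsection{Surfaces attaining the bound: an example and a question}

\begin{example}[An Enriques surface with $67457$ real forms]\label{ex:max}
Let $h$ be the involution $-1_U\oplus1_{E(2)}$ of $N=U\oplus E(2)$. It acts trivially on $N^*/N$. Consider the periods
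\[
\omega=x+iy,\qquad x\in U_\bR,\quad y\in E(2)_\bR,\quad x^2=y^2>0 .
\]
They form a totally real submanifold of real dimension $10$ in the period domain, which has complex dimension $10$. So this submanifold meets each proper linear section of the domain in a set of measure zero.

Choose $\omega$ in it which is orthogonal to no nonzero vector of $N$, and which is an eigenvector of no element of $O(N)\smallsetminus\{\pm1\}$. This is possible because there are only countably many conditions. Then $\omega$ is the period of an asymmetric Enriques surface $Y$, and $h\in\cH^-$. The real structure $p(1,h)$ has Picard number $10$, so $\rf(Y)=67457$. This completes the proof of Theorem~\ref{thm:intro}.
\end{example}

We do not expect the bound in Theorem~\ref{thm:main}~(3) to be optimal. This leads to the following question.

\begin{question}
What is the maximal number of real forms of an Enriques surface containing a smooth rational curve?
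\end{question}

\end{document}
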